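\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\myPar}[1]{\medskip\noindent\textbf{#1}\quad}

\title{A short proof that unambiguous tree languages\\ have unbounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A language of infinite trees is unambiguous if some parity automaton recognises it without ever having two accepting runs on the same tree. Skrzypczak proved that no level of the alternating index hierarchy contains all such languages. His argument develops a theory of canonical signatures in parity games, together with a game that compares them.

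This paper gives a short and self-contained proof of the theorem. The witnesses are sets of infinite \textsc{nand} formulae, evaluated under a rule that leaves at most one consistent assignment of truth values. The main step shows that such formulae can compute least fixed points. It rests on one identity between the stages of a monotone induction. Neither signatures nor determinacy are used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An automaton is \emph{unambiguous} if no input admits two different accepting runs. Over infinite trees this is a real restriction: even the set of trees in which a given letter occurs has no unambiguous parity automaton~\cite{CLNW}, and there is a whole hierarchy of degrees of ambiguity~\cite{RT}. It is therefore natural to ask how complex an unambiguous language can be. The usual measure is the range of priorities that an alternating automaton needs for the language. It gives rise to the \emph{index hierarchy}, which is strict~\cite{Bradfield,Arnold}.

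Upper bounds in terms of the priorities of the unambiguous automaton itself were obtained in~\cite{FS,MS}. In the other direction, Hummel~\cite{Hummel} found an unambiguous language that is topologically harder than all deterministic ones, and Duparc, Fournier, and Hummel~\cite{DFH} built a long chain of increasingly hard examples with priorities $\{0,1,2\}$. Finally, Skrzypczak showed that there is no bound at all.

\begin{theorem}[Skrzypczak~\cite{Skrzypczak}]
\label{thm:main}
For all $i<k$, some unambiguous tree language is recognised by no alternating parity tree automaton with priorities in $\{i,\ldots,k\}$.
\end{theorem}

The only earlier proof known to us is the one in~\cite{Skrzypczak}. There, an automaton verifies a canonical winning strategy in a parity game. To single out that strategy, one constructs signatures (tuples of ordinals) satisfying exact recursive equations and shows that optimal moves win. One then designs a second game that compares signatures, and proves it correct using positional determinacy.

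The proof given here does not select a strategy. We read a tree as an infinite formula built of \textsc{nand} gates, each labelled by a number. The automaton guesses the values of the gates and checks that on every branch, the gates with the greatest recurring label are eventually false. Two such guesses cannot differ (Lemma~\ref{lem:unique}). On the other hand, one additional label is enough to compute a least fixed point (Lemma~\ref{lem:fix}). A gate with the new label asks whether a given element enters the fixed point \emph{strictly earlier than all the elements asked about above that gate}. As the ordinals are well-founded, only finitely many answers on a branch are positive. Fixed points can thus be handled one at a time, and a diagonal argument finishes the proof.

We keep from~\cite{Skrzypczak} the plan of guessing a truth value at every node of a tree filled with recursive comparisons of ordinals. The comparisons themselves are a variant of the stage comparison of Moschovakis~\cite{Moschovakis}, and the diagonal argument is Arnold's~\cite{Arnold}; see also Section~\ref{sec:relations}. Apart from the elementary properties of monotone maps listed in Section~\ref{sec:basic}, everything we use is proved below.

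\section{Basic notions}
\label{sec:basic}

We write $\epsilon$ for the empty word, $\Pow(X)$ for the power set of $X$, and $[\varphi]\in\{0,1\}$ for the truth value of a statement $\varphi$. A \emph{tree} over a finite alphabet $A$ is a map $t\colon\{0,1\}^*\to A$, and $\Tr_A$ is the set of these trees. The \emph{depth} of a node $u$ is its length $|u|$.

\myPar{Automata} A \emph{non-deterministic parity tree automaton} has a finite set of states $Q$, a set of initial states, a set of transitions $\Delta\subseteq Q\times A\times Q\times Q$, and priorities $\Omega\colon Q\to\omega$. A \emph{run} on $t$ is a tree $\rho\in\Tr_Q$ such that $\rho(\epsilon)$ is initial and $(\rho(u),t(u),\rho(u0),\rho(u1))\in\Delta$ for all $u$. It is \emph{accepting} if on each branch the least priority that occurs infinitely often is even. A language is \emph{unambiguous} if for some such automaton its members have exactly one accepting run and all other trees have none.

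\myPar{Games} An \emph{alternating parity tree automaton} (ATA) $\Aa$ has states $Q$ and priorities $\Omega$ as above, an initial state $q_I$, and for all $q\in Q$, $a\in A$ a finite positive Boolean formula $\delta(q,a)$ over the atoms $Q\times\{\epsilon,0,1\}$. Its \emph{acceptance game} on $t$ has positions $(q,u)\in Q\times\{0,1\}^*$, where $(q,u)$ has priority $\Omega(q)$. In a \emph{round} starting at $(q,u)$ the players descend through $\delta(q,t(u))$, with Eve choosing at disjunctions and Adam at conjunctions. A constant \emph{true} or \emph{false} ends the play with a win of Eve or Adam, respectively. An atom $(q',d)$ ends the round in the position $(q',ud)$. Eve wins an infinite play if the least priority that occurs infinitely often is even. The language $\lang(\Aa)$ consists of the trees for which she has a winning strategy from $(q_I,\epsilon)$. Strategies may depend on the whole history.

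\myPar{Fixed points} A monotone map $\Phi\colon\Pow(V)\to\Pow(V)$ has a least fixed point $\mu Z.\,\Phi(Z)$ and a greatest fixed point
\begin{equation}
\label{eq:dual}
\nu Z.\,\Phi(Z)=V\setminus\mu Z.\,\big(V\setminus\Phi(V\setminus Z)\big).
\end{equation}
Both depend monotonically on $\Phi$. The \emph{stages} of $\Phi$ are the sets $S_0=\emptyset$, $S_{\alpha+1}=\Phi(S_\alpha)$, and $S_\alpha=\bigcup_{\beta<\alpha}S_\beta$ for limit ordinals $\alpha$. They increase strictly until they reach the least fixed point, and then remain constant. In particular, the stages are well-ordered by inclusion and any union of stages is a stage.

\section{The languages}
\label{sec:languages}

Let $A_n=\{0,\ldots,n\}$. The \emph{dominant letter} of an infinite branch labelled by $A_n$ is the greatest letter that occurs on it infinitely often.

\begin{definition}
\label{def:evaluation}
An \emph{evaluation} of $t\in\Tr_{A_n}$ gives each node $u$ a \emph{value} $\lambda(u)\in\{0,1\}$ so that:
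\begin{itemize}
\item[\textup{(E1)}] $\lambda(u)=\neg\big(\lambda(u0)\wedge\lambda(u1)\big)$ for every $u$;
\item[\textup{(E2)}] on every infinite branch, only finitely many nodes carrying its dominant letter have value $1$.
\end{itemize}
The language $L_n$ consists of the trees that have an evaluation with $\lambda(\epsilon)=1$.
\end{definition}

\begin{lemma}
\label{lem:unique}
A tree has at most one evaluation.
\end{lemma}

\begin{proof}
If two evaluations differ at a node, then by (E1) they differ at one of its children. Hence they differ at all but finitely many nodes of some branch. Infinitely many of these nodes carry the dominant letter of the branch, and each has value $1$ in one of the two evaluations. So one of the evaluations violates (E2).
\end{proof}

\begin{corollary}
\label{cor:unambiguous}
Each language $L_n$ is unambiguous.
\end{corollary}

\begin{proof}
Take the states $(a,b)\in A_n\times\{0,1\}$, those with $b=1$ being initial. Put $\Omega(a,b)=2(n-a)+2-b$ and allow all the transitions
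\[\big((a,b),\,a,\,(a_0,b_0),\,(a_1,b_1)\big)\qquad\text{with } b=\neg(b_0\wedge b_1).\]
The runs on $t$ are exactly the maps $u\mapsto(t(u),\lambda(u))$ where $\lambda$ satisfies (E1) and $\lambda(\epsilon)=1$. On a branch with dominant letter $a$, the least priority occurring infinitely often is $2(n-a)+1$ if the state $(a,1)$ occurs infinitely often, and $2(n-a)+2$ otherwise. Thus the run is accepting if and only if $\lambda$ satisfies (E2). The automaton recognises $L_n$, and it is unambiguous by Lemma~\ref{lem:unique}.
\end{proof}

We will see that $L_n$ with $n=k-i+1$ is a witness for Theorem~\ref{thm:main}.

\section{Infinite formulae}
\label{sec:formulae}

To compose trees we allow them to contain variables. Let $X$ be a non-empty set. An \emph{$n$-formula over $X$} is a finite or infinite tree in which every node is either a \emph{leaf}, labelled by a variable $x\in X$, or a \emph{gate}, which has two children and a label in $A_n$. For $Y\subseteq X$, a \emph{$Y$-evaluation} of the formula is an assignment of values to its nodes that satisfies (E1) at the gates, satisfies (E2), and gives each leaf labelled $x$ the value $[x\in Y]$.

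\begin{definition}
A formula \emph{computes} $g\colon\Pow(X)\to\{0,1\}$ if for every $Y\subseteq X$ it has a $Y$-evaluation with value $g(Y)$ at the root. A function \emph{has level $n$} if some $n$-formula computes it. A map $F\colon\Pow(X)\to\Pow(V)$ \emph{has level $n$} if for each $v\in V$ the function $F_v(Y)=[v\in F(Y)]$ does.
\end{definition}

Maps of several arguments are covered by identifying $\Pow(X)\times\Pow(X')$ with $\Pow(X\sqcup X')$.

\begin{fact}
\label{ft:boolean}
A function that depends on finitely many variables has level $0$. The functions of level $n$ are closed under finite Boolean combinations and under negating any set of variables.
\end{fact}

\begin{proof}
Every Boolean function of finitely many arguments is given by a finite \textsc{nand} formula, whose gates we label by $0$. For a Boolean combination, substitute the given $n$-formulae for the leaves of such a finite formula. To negate a variable $x$, replace each leaf $x$ by a gate with two leaves $x$. In both cases every infinite branch of the result has a tail that is a branch of one of the given formulae, so (E2) is preserved.
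\end{proof}

\section{The reduction}
\label{sec:reduction}

Fix an ATA $\Aa$ over an alphabet $A$ with priorities in $\{i,\ldots,k\}$, and let $n=k-i+1$. The goal of this section is the following statement.

\begin{proposition}
\label{pro:reduction}
There is a map $f\colon\Tr_A\to\Tr_{A_n}$ such that:
\begin{enumerate}
\item $f(t)\in L_n$ if and only if $t\notin\lang(\Aa)$;
\item for each $d$, the letters of $f(t)$ at depth $d$ depend only on the letters of $t$ at depths smaller than $d$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A=A_n$ and $\lang(\Aa)=L_n$. By Item~2, the equation $t=f(t)$ defines a tree $t$ by induction on depth. By Item~1, this tree belongs to $L_n$ if and only if it does not. So no ATA with priorities in $\{i,\ldots,k\}$ recognises $L_n$, which is unambiguous by Corollary~\ref{cor:unambiguous}.
\end{proof}

The proposition rests on the next lemma, proved in Section~\ref{sec:stages}.

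\begin{lemma}
\label{lem:fix}
Let $F\colon\Pow(X)\times\Pow(V)\to\Pow(V)$ have level $m$ and be monotone in its second argument. Then the maps $Y\mapsto\mu Z.\,F(Y,Z)$ and $Y\mapsto\nu Z.\,F(Y,Z)$ have level $m+1$.
\end{lemma}

To apply it, we express acceptance by fixed points. Let $X=\{0,1\}^*\times A$, and represent a tree $t$ by its graph $Y_t\subseteq X$. Let $V=Q\times\{0,1\}^*$ be the set of positions. For $Y\subseteq X$ and $Z_i,\ldots,Z_k\subseteq V$, let $H(Y,Z_i,\ldots,Z_k)$ consist of the positions $(q,u)$ such that for some $a$ with $(u,a)\in Y$, the formula $\delta(q,a)$ is true when each atom $(q',d)$ is read as $(q',ud)\in Z_{\Omega(q')}$. Write $\eta_j=\mu$ for odd $j$ and $\eta_j=\nu$ for even $j$. The following description is classical~\cite{EJ,Walukiewicz}; we include a proof for completeness.

\begin{lemma}
\label{lem:winning}
The set of positions from which Eve wins the acceptance game on $t$ is
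\[\eta_iZ_i.\ \cdots\ \eta_kZ_k.\ H(Y_t,Z_i,\ldots,Z_k).\]
\end{lemma}

\begin{proof}
For $i\le j\le k+1$ and $\bar Z=(Z_i,\ldots,Z_{j-1})$, let $\Gg_j(\bar Z)$ be the acceptance game with one more rule: if a round ends in a position $v$ of priority $\ell<j$, then the play stops and Eve wins if and only if $v\in Z_\ell$. Let $W_j(\bar Z)$ be the set of positions from which she wins this game. Then $W_{k+1}(\bar Z)=H(Y_t,\bar Z)$, and $W_i$ is the set in question. So it suffices to show for $j\le k$ that $W=W_j(\bar Z)$ equals $\eta_jZ.\,\Phi(Z)$, where $\Phi(Z)=W_{j+1}(\bar Z,Z)$.

A \emph{visit} is the end of a round in a position of priority $j$. Thus $v\in\Phi(Z)$ means that Eve has a strategy from $v$ in $\Gg_j(\bar Z)$ under which every play either makes its first visit in $Z$, or makes no visit and is won by her. A winning strategy only reaches winning positions, and Eve can switch to a winning strategy on reaching $W$. Hence $\Phi(W)=W$. Now let $Z$ be any fixed point of $\Phi$. Note that Eve wins a play of $\Gg_j(\bar Z)$ with infinitely many visits exactly when $j$ is even.

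If $j$ is even, Eve wins from each $v\in Z$ by following a strategy that witnesses $v\in\Phi(Z)$, and starting afresh at every visit. So $Z\subseteq W$.

If $j$ is odd, suppose that she has a winning strategy from some $v\notin Z$. As $v\notin\Phi(Z)$, some play of this strategy makes its first visit outside $Z$. The rest of the strategy is winning from there, so we can repeat the argument. This produces a play of the strategy with infinitely many visits, a contradiction. So $W\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:reduction}]
The map $H$ is monotone in $Z_i,\ldots,Z_k$. It has level $0$, since each $H_v$ depends on finitely many variables. Apply Lemma~\ref{lem:fix} $n$ times, take the coordinate $(q_I,\epsilon)$, and negate it. By Lemma~\ref{lem:winning} we obtain an $n$-formula $C$ over $X$ which, for every $t$, has a $Y_t$-evaluation with value $[t\notin\lang(\Aa)]$ at the root.

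It remains to replace the leaves by constants. Let $e_p\in\Tr_{A_n}$ carry the letter $1$ at depths $p,p+2,p+4,\ldots$ and the letter $0$ elsewhere. Giving the nodes at depth $d$ the value $(p+d)\bmod 2$ is an evaluation of $e_p$, with value $p\bmod 2$ at the root. Define $f(t)$ by replacing each leaf of $C$ labelled $(u,a)$ with the tree $e_p$, where
\[p=2|u|+2+[t(u)=a].\]
The evaluations of $C$ and of these trees combine into an evaluation of $f(t)$. It is the only one by Lemma~\ref{lem:unique}, which gives Item~1.

For Item~2, consider a node of $f(t)$ at depth $d$. If it is a gate of $C$, its letter does not depend on $t$. Otherwise it lies at depth at most $d$ in the tree substituted for some leaf $(u,a)$. Its letter is then determined by $t(u)$, and if $|u|\ge d$ it is $0$ regardless of $t(u)$.
\end{proof}

\begin{remark}
Omitting the final negation in $C$ gives a continuous reduction of $\lang(\Aa)$ to $L_n$. This recovers the topological form of the result of~\cite{Skrzypczak}: every regular tree language reduces continuously to an unambiguous one.
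\end{remark}

\section{Comparing stages}
\label{sec:stages}

This section proves Lemma~\ref{lem:fix}. By~\eqref{eq:dual} and Fact~\ref{ft:boolean}, it is enough to treat the least fixed point.

\myPar{The formula} For every word $s\in V^*$ and every $v\in V$, Fact~\ref{ft:boolean} provides an $m$-formula $B_{sv}$ over $X\sqcup V$ that computes
\begin{equation}
\label{eq:block}
F_v\ \wedge\bigwedge_{w\text{ occurs in }s}\neg F_w.
\end{equation}
Adding a double negation if necessary, we assume that its root is a gate. We call these formulae \emph{blocks}.

For $s\in V^+$, let $D_s$ be the block $B_s$ with its root relabelled $m+1$ and with each leaf $w\in V$ replaced by $D_{sw}$. Every block begins with a gate, so this recursion determines $(m+1)$-formulae $D_s$ over $X$. We will show that for $v\in V$ the formula $D_v$ computes $Y\mapsto[v\in\mu Z.\,F(Y,Z)]$.

\myPar{The evaluation} Fix $Y\subseteq X$ and let $\Phi(Z)=F(Y,Z)$. A set \emph{avoids} a word $s\in V^*$ if it contains no element that occurs in $s$. Define
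\[S(s)=\text{the largest stage of $\Phi$ that avoids $s$}.\]
It exists because the stages include $\emptyset$ and are closed under unions. Note that $S(\epsilon)$ is the least fixed point of $\Phi$.

\begin{claim}
\label{cl:stages}
For all $s\in V^*$ and $v\in V$:
\begin{itemize}
\item[\textup{(a)}] $S(sv)\subseteq S(s)$, and the inclusion is strict if $v\in S(s)$;
\item[\textup{(b)}] $v\in S(s)$ if and only if $\Phi(S(sv))$ contains $v$ and avoids $s$.
\end{itemize}
\end{claim}

\begin{proof}
The stage $S(sv)$ avoids $s$ and does not contain $v$, which gives (a). For (b), consider the stage $T=\Phi(S(sv))$. If $T$ contains $v$ and avoids $s$, then $v\in T\subseteq S(s)$. Conversely, let $v\in S(s)$. By (a) the stage $S(sv)$ comes strictly before $S(s)$, so the next stage satisfies $S(sv)\subsetneq T\subseteq S(s)$. By the second inclusion $T$ avoids $s$, and by the first it does not avoid $sv$. Hence $v\in T$.
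\end{proof}

On every copy of a block $B_{sv}$ use its evaluation for the arguments $(Y,S(sv))$. By~\eqref{eq:block} and Claim~\ref{cl:stages}(b),
\begin{equation}
\label{eq:root}
\text{the root of $B_{sv}$ receives the value $[v\in S(s)]$.}
\end{equation}
A leaf $w\in V$ of $B_{sv}$ receives the value $[w\in S(sv)]$. By~\eqref{eq:root}, so does the root of the block $B_{svw}$ that replaces it. The evaluations of the blocks therefore fit together. The resulting assignment on $D_v$ satisfies (E1), agrees with $Y$ at the leaves, and has the required value $[v\in S(\epsilon)]$ at the root.

It remains to check (E2). A branch that eventually stays in one block satisfies (E2) because the evaluation of that block does. Any other infinite branch passes through an infinite sequence of blocks $B_{v_1},B_{v_1v_2},B_{v_1v_2v_3},\ldots$ Its dominant letter is $m+1$, and this letter occurs exactly at the roots of these blocks. By Claim~\ref{cl:stages}(a) and~\eqref{eq:root},
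\[S(\epsilon)\supseteq S(v_1)\supseteq S(v_1v_2)\supseteq\cdots,\]
and the $r$th inclusion is strict whenever the $r$th root has value $1$. The stages are well-ordered, so this happens only finitely often. This proves Lemma~\ref{lem:fix}, and with it Theorem~\ref{thm:main}.\qed

\section{Relations to stage comparison}
\label{sec:relations}

For a single element $w$, the statement $v\in S(w)$ says that $v$ enters the least fixed point strictly before $w$ does, if $w$ enters it at all. This is the strict stage comparison relation of Moschovakis~\cite{Moschovakis}. The idea of defining it recursively, by applying the operator to the set of earlier elements, comes from his Stage Comparison Theorem. It also underlies the equivalence of least and inflationary fixed-point logics~\cite{GS,Kreutzer}.

Claim~\ref{cl:stages} adapts that idea by comparing $v$ with the whole history $s$. As a result the stages never increase along \emph{any} branch, which is what (E2) needs. For finite systems of Boolean equations, an unfolding that remembers the variables met so far appears in~\cite{KL}, where the history serves to cut off repetitions.

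The signatures of~\cite{Skrzypczak} account for all priorities at once, and the game comparing them has to stay within the same index so that it can be applied to itself. No such constraint arises here. Lemma~\ref{lem:fix} deals with one chain of stages and uses the formulae for the inner fixed points as black boxes. These formulae may be negated freely, since Lemma~\ref{lem:unique} does not rely on monotonicity.

\section{Conclusions}
\label{sec:conclusions}

The language $L_n$ has an unambiguous automaton with $2n+2$ states, and no alternating automaton with $n$ consecutive priorities. The brevity of the proof has a price in a parameter that Theorem~\ref{thm:main} does not mention: our unambiguous automaton uses $2n+2$ priorities, about twice as many as the corresponding automaton in~\cite{Skrzypczak}. We have not determined the exact alternating index of $L_n$.

\end{document}
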